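\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cV}{\mathcal V}
\newcommand{\sW}{\mathsf W}\newcommand{\fm}{\mathfrak m}
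\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\MHM}{MHM}\DeclareMathOperator{\Relint}{Relint}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Weighted Ehrhart theory in each degree]{Weighted Ehrhart theory in each cohomological degree\\ via constructible sheaves on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 14C30, 32S35, 52B20}
\keywords{Toric varieties, lattice polytopes, Ehrhart reciprocity, mixed Hodge modules, constructible sheaves, Verdier duality}

\begin{abstract}
We lift the reciprocity and purity theorem of Maxim and Sch\"urmann from Euler characteristics to individual cohomology groups, with no hypothesis on the coefficients. To a lattice polytope $P$ and any complex $\cM$ of mixed Hodge modules on its toric variety we attach constructible complexes on $P$. Their cohomology is that of the graded de Rham complex of $\cM$ twisted by $\cO(\pm D_P)$, their stalks are Hodge pieces of twisted cohomology groups of orbits and affine charts, and reciprocity becomes Verdier duality on $P$. For modules extended by zero from the torus, one periodic complex computes the twists by all line bundles on all projective toric compactifications, and its formation commutes with duality. The complexes for positive twists have finite support exactly when $\cM$ is locally constant along the orbits. In that case every twisted cohomology group is given by a weighted count of shifted lattice points.
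\end{abstract}

\maketitle

\section{Introduction}

We lift the weighted Ehrhart theory of Maxim and Sch\"urmann \cite{MS1} from Euler characteristics to individual cohomology groups, for arbitrary complexes of mixed Hodge modules. The weighted set of lattice points of a polytope $P$ is replaced by a constructible complex on $P$. Its stalks are the weights, its cohomology is the count, and reciprocity becomes Verdier duality.

\subsection{Polytopes, orbits and local systems}
Let $M$ be a lattice of rank $n\ge 1$, with torus $\bT=\operatorname{Spec}\bC[M]$. A full-dimensional lattice polytope $P\subset M_\bR$ defines a projective toric variety $X_P$ with an ample divisor $D_P$. For $\ell\in\bZ_{>0}$ one has $X_{\ell P}=X_P$ and $D_{\ell P}=\ell D_P$. A nonempty face $Q\preceq P$ determines an orbit $j_Q:O_Q\hookrightarrow X_P$ and an affine open set $U_Q=\bigcup_{Q'\succeq Q}O_{Q'}$.

For $\theta\in M_\bQ$, let $\cL_\theta=\cO_\bT\cdot\chi^\theta$ be the trivial line bundle with connection $d+d\log\chi^\theta$. It has finite monodromy and depends only on $\theta$ modulo $M$. We give it Hodge type $(0,0)$. If $\theta\in \ell Q$ and $m$ is a vertex of $\ell Q$, then a power of $\chi^{\theta-m}$ is a unit on $U_Q$, so $\cL_\theta$ extends to a local system on $U_Q$.

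A complex of sheaves of $\bC$-vector spaces on $P$ or $M_\bR$ is called \emph{constructible} if it is bounded and its cohomology sheaves are constant of finite rank on the open cells of a locally finite rational polyhedral subdivision. Every cell contains rational points, so we describe stalks only at such points.

\subsection{Weighted Ehrhart theory}
For a Cartier divisor $D$ on a projective variety $X$, and $\cM\in D^b\MHM(X)$, put
\[
H^q_p(D;\cM):=H^q\big(X;\Gr^F_{-p}\DR(\cM)\otimes\cO_X(D)\big)
\]
and $\chi_y(X,D;\cM):=\sum_{p,q}(-1)^q\dim H^q_p(D;\cM)\,(-y)^p$. Suppose that $X=X_P$ and that the cohomology sheaves of $\cM$ are constant on the orbits. Let $f_Q(y)$ be the Hodge polynomial of a stalk of $\cM$ along $O_Q$. The main results of \cite[Section 6]{MS1} state that, for $\ell>0$,
\begin{align}
\chi_y(X,\ell D_P;\cM)&=\sum_{Q\preceq P}f_Q(y)\,(1+y)^{\dim Q}\,|\Relint(\ell Q)\cap M|,\label{old1}\\
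\chi_y(X,-\ell D_P;\cM)&=\sum_{Q\preceq P}f_Q(y)\,(-1-y)^{\dim Q}\,|\ell Q\cap M|=\chi_{1/y}(X,\ell D_P;\bD\cM).\label{old2}
\end{align}
For pure $\cM$ the last equality is their purity formula, which for intersection cohomology gives a theorem of Beck, Gunnells and Materov \cite{BGM}. The sequel \cite{MS2} refines these identities to characters of $\bT$ when $\cM$ is equivariant.

These results concern alternating sums over $q$. Finer information is known for special coefficients. Danilov \cite{Da} and Materov \cite{Ma} treat Zariski differential forms, and Kim and Venkatesh \cite{KV} compute the $M$-graded cohomology sheaves of the graded de Rham complex of the intersection cohomology module.

\subsection{Weighted Ehrhart theory in each degree}

\subsubsection{Sheaves on the polytope}
Our main result (Theorem \ref{main}) attaches to \emph{every} $\cM\in D^b\MHM(X_P)$ constructible complexes $\cE^p_+(P,\cM)$ and $\cE^p_-(P,\cM)$ on $P$ such that
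\begin{equation}\label{glob}
H^q_p(\pm D_P;\cM)\simeq H^q\big(P;\cE^p_\pm(P,\cM)\big)\qquad\text{for all }p,q.
\end{equation}
Their stalks at a rational point $\theta\in\Relint(Q)$ are
\begin{equation}\label{stalks}
\begin{split}
\cH^q\cE^p_+(P,\cM)_\theta&\simeq\Gr_F^pH_c^{q+\dim Q}(O_Q;j_Q^*\cM\otimes\cL_\theta^{-1}),\\
\cH^q\cE^p_-(P,\cM)_\theta&\simeq\Gr_F^pH_c^{q}(U_Q;\cM\otimes\cL_\theta),
\end{split}
\end{equation}
and they satisfy the \emph{reciprocity formula}
\begin{equation}\label{rec}
\bD_P\,\cE^p_-(P,\cM)\simeq\cE^{-p}_+(P,\bD\cM).
\end{equation}
Applied to $\ell P$, this covers every nonzero multiple of $D_P$. Under the hypothesis of \cite{MS1} the complexes are supported on the lattice points, and taking Euler characteristics gives \eqref{old1} and \eqref{old2}. In general the sheaves cannot be replaced by numerical weights: the dimensions in \eqref{stalks} do not determine those in \eqref{glob} (Example \ref{curve}).

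\subsubsection{One complex for all polytopes}
In classical reciprocity, a single object, the lattice, accounts for all polytopes and for both signs. The same holds here for extensions by zero from the torus (Theorem \ref{torus}). To $\cK\in D^b\MHM(\bT)$ we attach $M$-periodic constructible complexes $\cF^p_\cK$ on $M_\bR$. Let $j:\bT\hookrightarrow X$ be any projective toric compactification. Let $P,P'$ be the lattice polytopes, of any dimensions, of two invariant nef Cartier divisors $D_P,D_{P'}$ on $X$. Then
\begin{equation}\label{all}
H^q_p(D_{P'}-D_P;j_!\cK)\simeq H_c^{q+\dim P'}\big(P\times\Relint(P');\delta^*\cF^p_\cK\big),
\end{equation}
where $\delta(\theta,\theta')=\theta-\theta'$. Every line bundle on $X$ occurs in this formula. In particular, negative twists are computed on the closed polytope, and positive twists on the reflected open polytope. Moreover,
\begin{equation}\label{self}
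\bD\,\cF^p_\cK\simeq(-1)^*\cF^{-p}_{\bD\cK}[n].
\end{equation}
For pure $\cK$ this is a \emph{purity formula} in which no polytope appears.

\subsubsection{Lattice points}
The complexes $\cE^p_+(\ell P,\cM)$ all have finite support if and only if $\cM$ is locally constant along the orbits, with any monodromy. In this case we obtain a closed formula for each group $H^q_p(\pm\ell D_P;\cM)$, whose dimension is a polynomial in $\ell\geq1$ (Theorem \ref{count}).

\subsubsection{Methods and related work}
We twist $\cM$ by $\cL_\theta$ and let $\theta$ vary. The polyhedral behavior of Hodge numbers of unitary local systems is due to Libgober \cite{Li} and Budur \cite{Bu}. To connect different twists we use the wall-crossing of Hodge filtrations found by Davis and Vilonen \cite{DV}, in the form given by Davis and Yang \cite{DY1}. Filtrations in several variables with a wall and chamber structure go back to Sabbah \cite{Sab} and are developed in \cite{DY2}. We claim no novelty for Section \ref{sec2} or for the existence of walls, but we derive the statements we need from the one-variable theorem.

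Cell complexes on a simplex of exponents were used for multiplier ideals by Jow and Miller \cite{JM}. Computing toric coherent cohomology on open and closed polytopes is the idea behind the coherent-constructible correspondence \cite{Bo,FLTZ}, and \eqref{all} should be compared with the formula of \cite{ABKW} for line bundles. One may also view $\cF_\cK$ as a Hodge-theoretic companion of the Mellin transform of Gabber and Loeser \cite{GL}. The contribution of this paper is the construction of complexes that have the Hodge-theoretic stalks above and satisfy \eqref{glob} and \eqref{rec}--\eqref{self}.

\subsection{Structure of the paper}
In Section \ref{sec2} we construct maps between the associated graded modules of different twists. In Section \ref{sec3} we show that these maps are isomorphisms away from rational walls, assemble them into sheaves, and compute the cohomology of these sheaves on convex sets. Section \ref{sec4} treats the periodic complex and Section \ref{sec5} the complexes on a polytope. The applications to lattice points are in Section \ref{sec6}.

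\section{Hodge filtrations of Kummer twists}\label{sec2}

We use left $\cD$-modules and Saito's mixed Hodge modules \cite{Sa1,Sa2}. Scalars are extended to $\overline\bQ$ as in \cite[\S1.4]{DY1}, so that rank one local systems of finite order are allowed. Morphisms are strict for $F$, hence $F_k$ and $\Gr^F$ are exact functors. The graded de Rham complex commutes with proper direct images and with duality \cite[\S\S2.3--2.4]{Sa1}. On a projective variety $X$ this gives
\begin{equation}\label{saito}
H^q_p(0;\cM)\simeq\Gr_F^pH^q(X;\cM),\qquad H^q_p(D;\cM)^*\simeq H^{-q}_{-p}(-D;\bD\cM).
\end{equation}

Let $Z$ be a smooth variety. Then $\Gr^F\DR(\cM)$ is the Koszul complex of the graded $\Sym T_Z$-module $\Gr^F\cM$. Given a finite affine cover of $Z$ and a graded quasi-coherent $\Sym T_Z$-module $G$, we write $\Phi^p(G)$ for the total \v Cech complex of the piece of degree $-p$ of this Koszul complex. Thus $\Phi^p$ is an exact functor to bounded complexes of vector spaces, and $\Phi^p(\Gr^F\cM\otimes\cO(D))$ computes $H^*_p(D;\cM)$.

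Let $f=(f_i)_{i\in I}$ be regular functions on $Z$, let $j:U\hookrightarrow Z$ be the complement of their zeros, and let $\cK\in\MHM(U)$. Put $S=\bC[s_i:i\in I]$, and filter the $\cD_U[s]$-module $\cK[s]f^s$ by $F_k=\sum_\nu F_{k-|\nu|}\cK\cdot s^\nu f^s$. For a single function we have the following result.

\begin{thm}[Davis--Yang {\cite[Theorem 1.1 and \S2.3]{DY1}}]\label{dy}
Let $f$ be one function. Let $V_a\subset j_*\cK[s]f^s$ be the Kashiwara--Malgrange filtration, indexed increasingly so that $s-a$ is nilpotent on $V_a/V_{<a}$. For $a\in\bQ$, $k\in\bZ$ and $m\gg0$, restriction to $U$ gives isomorphisms
\[
F_kj_*\Big(\frac{\cK[s]f^s}{(s-a)^m}\Big)\simeq V_a\cap j_*F_k,\qquad
F_kj_!\Big(\frac{\cK[s]f^s}{(s-a)^m}\Big)\simeq V_{<a}\cap j_*F_k.
\]
Moreover, $V_a=V_{<a}$ if and only if $j_!(\cK f^a)\to j_*(\cK f^a)$ is an isomorphism.
\end{thm}

We return to several functions. Fix $\beta\in\bQ^I$, grade $S$ by $\deg(s_i-\beta_i)=1$, and let $\fm_\beta=(s_i-\beta_i)_{i\in I}$. Let $E$ be a finite-dimensional graded $S$-module defined over $\bQ$. Then $\cO_Uf^s\otimes E$ is an admissible variation of mixed Hodge structure. It is an iterated extension of Tate twists of $\cO_Uf^\beta$, the part of degree $a$ contributing the twist $(a)$.

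Let $\star\in\{*,!\}$. The functor $j_\star$ is exact, and $F_k$ vanishes on high Tate twists of a fixed module. Hence $F_kj_\star(\cK f^s\otimes S/\mathfrak a)$ is independent of the homogeneous ideal $\mathfrak a$ of finite colength, once $\mathfrak a$ lies in a high power of $\fm_\beta$. We call this sheaf $F_k\cV^\beta_\star$. The union over $k$ is a filtered $\cD_Z[s]$-module $\cV^\beta_\star$ extending $\cK[s]f^s$. Inclusions and equalities between such modules are always meant for each $F_k$. We order exponents coordinatewise and write $\mathbf 1=(1,\dots,1)$.

\begin{prop}\label{V}
The modules $\cV_\star^\beta$ have the following properties.
\begin{enumerate}
\item[(a)] $\Gr^F\cV^\beta_\star$ is flat over $S$ and coherent over $(\Sym T_Z)[s]$, and $\cV_\star^\beta\otimes_SE=j_\star(\cK f^s\otimes E)$ as filtered modules. In particular, $\Gr^F\cV^\beta_\star/(s)=\Gr^Fj_\star(\cK f^\beta)$.
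\item[(b)] $\cV^\beta_\star$ embeds in $j_*\cK[s]f^s$, and $\cV^\beta_!=\cV_*^{\beta-\epsilon\mathbf 1}$ for small rational $\epsilon>0$.
\item[(c)] $\cV_*^\beta\subset\cV_*^\gamma$ for $\beta\le\gamma$.
\item[(d)] After dropping the symbol $f^s$, the subsheaves $F_k\cV^\beta_\star\subset j_*\cK[s]$ do not change when the $f_i$ are multiplied by units.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By strictness, $E\mapsto\Gr^Fj_\star(\cK f^s\otimes E)$ is exact. On modules killed by $\fm_\beta^m$ it is therefore the tensor product with its value at $S/\fm_\beta^m$, and this value is flat over $S/\fm_\beta^m$. Now let $m$ grow, and note that $s_i-\beta_i$ has symbol $s_i$. Coherence follows from the graded Nakayama lemma.

(b) Fix $i\in I$ and put $g=\prod_l f_l$ and $s'_l=s_l-s_i$ for $l\ne i$, so that $f^s=g^{s_i}f^{s'}$. Let $\cN$ be the quotient of $\cK[s']f^{s'}$ by a high power of the ideal $(s'_l-\beta_l+\beta_i)_{l\neq i}$. It depends only on $\beta$ modulo $\bQ\mathbf 1$. Theorem \ref{dy}, applied to $\cN$ and $g$, identifies $F_k\cV^\beta_*$ and $F_k\cV^\beta_!$ with $V_{\beta_i}\cap j_*F_k$ and $V_{<\beta_i}\cap j_*F_k$. The jumps of $V$ are discrete. They do not depend on the chosen power, since $V$ is exact. This proves (b).

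(c) It suffices to increase one coordinate $\beta_i$. Perform the construction for the remaining functions, on $\{f_i\neq0\}$ and with $*$-extension, and let $\cN$ be the resulting mixed Hodge module for a sufficiently small ideal. This extension commutes with tensoring by a variation which is smooth on $\{f_i\ne0\}$. Theorem \ref{dy}, applied to $\cN$ and $f_i$, thus gives
\begin{equation}\label{onevar}
F_k\cV^\beta_*=V_{\beta_i}(\cN)\cap j_*F_k,
\end{equation}
which increases with $\beta_i$.

(d) Replacing $f_i$ by $ef_i$, with $e$ a unit, changes the action of a vector field $\xi$ by $s_i\xi(e)/e$. It also multiplies the shift operator $t:s_i\mapsto s_i+1$ by $e$. The ring of operators $\cD_Z\langle s_i,t\rangle$ is unchanged, so by uniqueness the filtration $V$ in \eqref{onevar} is unchanged. This settles the case $\star=*$, and (b) gives the other case.
\end{proof}

Now let $D_0,\dots,D_r$ be effective divisors on $Z$, with local equations $f_i$, and let $\cM\in\MHM(Z)$. For $I\subset\{0,\dots,r\}$, let $j_I:Z_I\hookrightarrow Z$ be the complement of $\bigcup_{i\in I}D_i$. Take $\cK=\cM|_{Z_I}$ and define
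\[
G_{I,\star}(\beta):=\Gr^F\cV^\beta_\star/(s),\qquad G_I(\beta):=G_{I,*}(\beta)\qquad(\beta\in\bQ^I).
\]
A change of equations alters the action of vector fields only by multiples of the $s_i$. By (d), these are therefore graded $\Sym T_Z$-modules on all of $Z$. They are exact functors of $\cM$. The inclusions (c) induce \emph{transition maps} $G_I(\beta)\to G_I(\gamma)$, compatible with composition.

\begin{lem}\label{G}
Let $\beta\in\bQ^I$, and let $e_i$ denote the standard basis vectors.
\begin{enumerate}
\item[(a)] For $i\in I$ we have $G_I(\beta+e_i)\simeq G_I(\beta)\otimes\cO(D_i)$, compatibly with transition maps.
\item[(b)] For $I\subset J$, localization gives maps $G_I(\beta)\to G_J(\beta)$ which commute with transition maps. Here $\beta$ is extended by zero.
\item[(c)] Let $L$ be a line bundle on $Z$. Let $\cL$ be $L|_{Z_I}$ with a connection of finite monodromy which, in suitable local generators and equations, is $d+\sum\beta_i\,d\log f_i$. Then $G_{I,\star}(\beta)\otimes L\simeq\Gr^Fj_{I\star}(\cM|_{Z_I}\otimes\cL)$, naturally in $\cM$.
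\end{enumerate}
\end{lem}

\begin{proof}
(a) The filtered automorphism $u(s)f^s\mapsto f_i\,u(s+e_i)f^s$ carries $\cV_*^{\beta+e_i}$ onto $\cV_*^\beta$ for every $\beta$. After evaluation at $\beta+e_i$ and at $\beta$ it becomes multiplication by $f_i$.

(b) Let $\cM'$ be the localization of $\cM$ along the $D_l$ with $l\in J\setminus I$. Setting these $s_l$ equal to zero identifies $G_J(\beta)$ for $\cM$ with $G_I(\beta)$ for $\cM'$, and it respects the inclusions of Proposition \ref{V}(c). Now use naturality for $\cM\to\cM'$.

(c) By the hypothesis on the connection, the local $\cD$-module structures on $(\cV^\beta_\star/\fm_\beta)\otimes L$ agree on overlaps. Locally this filtered module is isomorphic to $j_{I\star}(\cM|_{Z_I}\otimes\cL)$ by a map extending the identity on $Z_I$. Such a map is unique by adjunction, so the local maps glue.
\end{proof}

\section{Computations via stratifications}\label{sec3}

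Let $Y\subset Z$ be a locally closed subvariety. An \emph{order vector} of $Y$ is a vector $v\in(\bZ_{\ge0}\cup\{\infty\})^{r+1}$ which lists the orders of $f_0,\dots,f_r$ along a holomorphic disc in $Z$ whose punctured disc maps to $Y$. We write $v(\beta)=\sum v_i\beta_i$, with $\infty\cdot0=0$. For a set $\sW$ of such vectors and an open set $O\subset Z$, put
\[
\sW_O=\{v\in\sW: v_i=0\text{ whenever }D_i\cap O=\emptyset\}.
\]

\begin{prop}\label{walls}
Suppose that $\cM\in\MHM(Z)$ is the $*$-direct image of its restriction to $Y$. There are an integer $d\ge1$ and a finite set $\sW$ of order vectors of $Y$ such that the following hold over every open $O\subset Z$.
\begin{enumerate}
\item[(a)] Let $\beta\le\gamma$ in $\bQ^I$. If $\lfloor dv(\beta)\rfloor=\lfloor dv(\gamma)\rfloor$ for all $v\in\sW_O$ which are finite on $I$, then $\cV_*^\beta=\cV_*^\gamma$.
\item[(b)] Let $I\subset J$. If every $v\in\sW_O$ which is finite on $I$ is finite on $J$, then $G_I(\beta)\to G_J(\beta)$ is an isomorphism.
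\end{enumerate}
\end{prop}

\begin{proof}
Stratify $Y$ by smooth connected strata $\iota:Y'\hookrightarrow Z$, each contained in or disjoint from each $D_i$, so that the cohomology sheaves $\cH$ of $\iota^!\cM$ are local systems. The complex underlying $\cM$ is an iterated extension of shifts of the complexes $R\iota_*\cH$. Extend each $\iota$ to a proper map $\overline{Y'}\to Z$, where $\overline{Y'}$ is smooth with simple normal crossing boundary. The $\cH$ underlie admissible variations. So there is a $d$ such that all their monodromy eigenvalues around boundary components $B$ are $d$-th roots of unity.

Let $\sW$ consist of the vectors $v_B=(\operatorname{ord}_Bf_i)_i$ and the order vectors of constant discs in the strata. Over $O$, only strata and components whose images meet $O$ play a role, and their vectors lie in $\sW_O$.

In (b), every stratum which meets $O$ and lies in $Z_I$ lies in $Z_J$. Hence $j_{I*}(\cM f^\beta)\to j_{J*}(\cM f^\beta)$ is an isomorphism over $O$, since this holds for each $R\iota_*\cH$.

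In (a), the functions $v$ are monotone, so we may assume that $\beta$ and $\gamma$ differ only in the coordinate $i$. The module $\cN$ in \eqref{onevar} is an iterated extension of copies of the one for the maximal ideal. By Theorem \ref{dy} it is thus enough to show that $j_{I*}(\cM f^{\beta'})$ has zero stalks along $D_i\cap O$ for every rational $\beta'$ on the segment $(\beta,\gamma]$. We may replace $\cM$ by $R\iota_*\cH$ with $Y'\subset Z_I$, since the other strata contribute zero.

Let $B$ be a component of the preimage of $D_i$ in $\overline{Y'}$ whose image meets $O$. Then $v_B(\beta)<v_B(\beta')\le v_B(\gamma)$, so $dv_B(\beta')\notin\bZ$. Hence the monodromy of $\cH f^{\beta'}$ around $B$ does not have the eigenvalue $1$. Local fundamental groups at the boundary are abelian, so the $*$-extension of $\cH f^{\beta'}$ to $\overline{Y'}$ has zero stalks along $B$. Proper base change finishes the proof.
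\end{proof}

We may enlarge $\sW$ and replace $d$ by a multiple, so one choice serves all terms of a bounded complex. We use the proposition in two settings. In each of them $G(\beta)$ is defined for the rational points $\beta$ of a set $\Omega$.
\begin{enumerate}
\item[(A)] Here $\Omega=\bR^{r+1}$ and $G(\beta)=G_{\{0,\dots,r\}}(\beta)$, and $Y$ is the complement of all the $D_i$. We write $\beta\prec\alpha$ if $\beta_i<\alpha_i$ for all $i$. All $v\in\sW$ are finite, and we discard $v=0$.
\item[(B)] Here $\Omega=\bR^{r+1}_{\ge0}$ and $G(\beta)=G_{\supp\beta}(\beta)$, so that $G(0)=\Gr^F\cM$. We write $\beta\prec\alpha$ if, for each $i$, either $\beta_i<\alpha_i$ or $\beta_i=0$. For $\beta\le\gamma$ the transition map is $G_{\supp\beta}(\beta)\to G_{\supp\gamma}(\beta)\to G_{\supp\gamma}(\gamma)$. These maps compose correctly by Lemma \ref{G}(b).
\end{enumerate}
For real $\alpha\in\Omega$, define
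\[
A(\alpha)=\varinjlim_{\beta\prec\alpha}G(\beta),\qquad \lambda_v(\alpha)=\max_{\beta\prec\alpha}\lfloor dv(\beta)\rfloor .
\]
Thus $\lambda_v(\alpha)$ equals $\lceil dv(\alpha)\rceil-1$ in setting (A), and the maximum of this number and $0$ in setting (B). For rational $\alpha$, Proposition \ref{V}(b) gives
\begin{equation}\label{shriek}
A(\alpha)=G_{I,!}(\alpha),
\end{equation}
with $I=\{0,\dots,r\}$ in (A) and $I=\supp\alpha$ in (B).

Fix an affine open $O\subset Z$. Let $\cA$ be the sheaf on $\Omega$ with stalks $\Gamma(O,A(\alpha))$ whose sections are locally given by elements of some $\Gamma(O,G(\beta))$ on the open set $\{\alpha:\beta\prec\alpha\}$. For a continuous map $g:K\to\Omega$, write $\cA_g=g^{-1}\cA$. If $g\le h$, the transition maps give a morphism $\cA_g\to\cA_h$. All of this is natural in $O$ and $\cM$.

Call $(\lambda_v(\alpha))_{v\in\sW_O}$ the \emph{type} of $\alpha$. By Proposition \ref{walls}, the map $G(\beta)\to A(\alpha)$ is an isomorphism over $O$ if $\beta\prec\alpha$ and $(\lfloor dv(\beta)\rfloor)_{v\in\sW_O}$ is the type of $\alpha$. Hence \emph{$\cA$ is locally constant on each set of constant type}. Likewise, $A(\alpha)\to A(\alpha')$ is an isomorphism over $O$ when $\alpha\le\alpha'$ have the same type.

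The next two lemmas rest on proper base change and on the fact that a constant sheaf on a half-open interval has no compactly supported cohomology.

\begin{lem}\label{radial}
Let $K$ be a polytope with a vertex $m$, and let $g:K\to\Omega$ be continuous. Suppose that for each $v\in\sW_O$ the number $v(g(m))$ is finite, and that on each segment $\{m+tu:0<t\le1\}\subset K$ we have $v(g(m+tu))=v(g(m))+ct$ for some $c$.
\begin{enumerate}
\item[(a)] If always $c\in[0,\infty]$, then $R\Gamma(K;\cA_g)\to(\cA_g)_m$ is an isomorphism.
\item[(b)] In setting {\rm(A)}, suppose that always $c\le0$. Let $\gamma\geq g$ be a constant with $v(\gamma)=v(g(m))$ for all $v\in\sW_O$. Then $\cA_g\to\cA_\gamma$ induces an isomorphism on $R\Gamma_c(\Relint(K);-)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are clear if $K$ is a point. Otherwise, project $K\setminus\{m\}$ to the sphere of directions at $m$.

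In (a), each fiber is cut into finitely many intervals $(t_1,t_2]$ of constant type. So $R\Gamma_c(K\setminus\{m\};\cA_g)=0$.

In (b), each nonempty fiber in $\Relint(K)$ is cut into intervals $(0,t_1),[t_1,t_2),\dots,[t_k,1)$ of constant type, and the first has the type of $\gamma$. The kernel and cokernel of $\cA_g\to\cA_\gamma$ vanish on the first interval and are constant on the others. So they have no compactly supported cohomology.
\end{proof}

We next compute costalks. Let $K$ be a closed convex polyhedron, and let $g:K\to\Omega$ be continuous, with $v\circ g$ finite and affine for all $v\in\sW$. Let $\theta\in K$ be such that $\alpha=g(\theta)$ is rational. Let $\gamma$ be obtained from $\alpha$ by adding a small rational $\epsilon>0$ to each coordinate which is not identically zero on $g(K)$. Then $G(\alpha)\simeq G(\gamma)$ by Proposition \ref{walls}, and $g\le\gamma$ near $\theta$. This gives, near $\theta$, a morphism to a constant sheaf
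\[
\kappa:\cA_g\to\Gamma(O,G(\alpha))_K,
\]
natural in $O$ and $\cM$. Call $v\in\sW_O$ \emph{active} if $\lambda_v(\alpha)\ne\lfloor dv(\alpha)\rfloor$. This means that $dv(\alpha)$ is an integer, and in setting (B) a positive one.

\begin{lem}\label{costalk}
Suppose that some $\theta'\in K$ satisfies $v(g(\theta'))<v(\alpha)$ for all active $v$. Then $\kappa$ induces an isomorphism on costalks at $\theta$. Thus $i_\theta^!\cA_g$ is $\Gamma(O,G(\alpha))[-\dim K]$ if $\theta\in\Relint(K)$, and it is zero otherwise.
\end{lem}

\begin{proof}
Let $\cC$ be the kernel or the cokernel of $\kappa$. Near $\theta$, the type depends only on which active $v$ satisfy $v\circ g>v(\alpha)$. The sheaf $\cC$ is locally constant on each of the resulting regions, and it vanishes where all these inequalities hold. In particular $\cC=0$ if no $v$ is active.

Otherwise, the regions are cones with apex $\theta$. So $\cC$ extends to a conic sheaf on the tangent cone $C$ of $K$ at $\theta$, and $i_\theta^!\cC=R\Gamma_c(C;\cC)$ by \cite[Proposition 3.7.5]{KS}. A line with direction $\theta'-\theta$ which meets $C$ does so in a line or in a half-line $[t_0,\infty)$. Every active $v\circ g$ decreases strictly along it. Hence the part where some inequality fails is a half-line $[t_1,\infty)$, cut into intervals $[a,b)$ on which $\cC$ is constant. It follows that $R\Gamma_c(C;\cC)=0$.
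\end{proof}

Finally, let $L$ be a line bundle, and choose a finite affine cover on whose members $L$ and $\Omega^1_Z$ are free. Applying the construction of $\cA$ to the system $\beta\mapsto\Phi^p(G(\beta)\otimes L)$ gives a bounded complex of sheaves $\Phi^p(\cA\otimes L)$ on $\Omega$. Its terms are finite sums of graded pieces of the sheaves $\cA$, where $O$ runs over the intersections of members of the cover. So the two lemmas apply term by term. The construction is exact in $\cM$, and taking total complexes extends it to a triangulated functor.

\section{A periodic complex for Hodge modules on a torus}\label{sec4}

\begin{thm}[Periodic reciprocity and purity]\label{torus}
There are triangulated functors $\cK\mapsto\cF^p_\cK$, $p\in\bZ$, from $D^b\MHM(\bT)$ to constructible complexes on $M_\bR$, with the following properties.
\begin{enumerate}
\item[(a)] $\cF^p_\cK$ is pulled back from $M_\bR/M$, and $\cH^q(\cF^p_\cK)_\theta\simeq\Gr^p_FH^q_c(\bT;\cK\otimes\cL_\theta)$ for $\theta\in M_\bQ$.
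\item[(b)] Formula \eqref{all} holds on every projective toric compactification of $\bT$.
\item[(c)] $\bD\cF^p_\cK\simeq(-1)^*\cF^{-p}_{\bD\cK}[n]$. In particular, if $\cK$ is a pure Hodge module of weight $w$ over $\bQ$, then $\bD\cF^p_\cK\simeq(-1)^*\cF^{w-p}_{\cK}[n]$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: Construction.} Choose a smooth projective toric compactification $j:\bT\hookrightarrow Z$, with invariant prime divisors $D_0,\dots,D_r$ and primitive ray generators $u_i$. Cover $Z$ by the charts $U_\sigma\simeq\bC^n$ of the maximal cones. We work in setting (A), with $\cM=j_*\cK$. Put
\[
\alpha(\theta)=(\langle\theta,u_i\rangle)_i,\qquad \cF^p_\cK:=\alpha^{-1}\Phi^p(\cA).
\]
On $U_\sigma$, take the coordinates as equations of the $D_i$ with $u_i\in\sigma$, and take $f_i=1$ for the other $i$. Then $f^{\alpha(\theta)}=\chi^\theta$. By \eqref{shriek} and Lemma \ref{G}(c), we have $A(\alpha(\theta))\simeq\Gr^Fj_!(\cK\otimes\cL_\theta)$ for rational $\theta$. So \eqref{saito} gives the stalks. The complex is constructible for the arrangement of the hyperplanes $dv(\alpha(\theta))\in\bZ$, $v\in\sW$. For $m\in M$ the divisor $\sum\alpha_i(m)D_i$ is that of $\chi^m$, so Lemma \ref{G}(a) makes the complex $M$-equivariant. This proves (a).

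\emph{Step 2: Line bundles on $Z$.} Write $D_P=\sum a_iD_i$ and $D_{P'}=\sum a_i'D_i$, so that $a_i=-\min_P\alpha_i$ and $a'_i=-\min_{P'}\alpha_i$. On $P\times P'$ consider
\[
g(\theta,\theta')=\alpha(\theta-\theta'),\qquad h(\theta,\theta')=\alpha(\theta)+a'.
\]
Since $g\le h$ and $a'-a\le h$, we have morphisms $\cA_g\to\cA_h\leftarrow\cA_{a'-a}$.

Let $O\subset U_\sigma$. Each $v\in\sW_O$ is supported on the indices $i$ with $u_i\in\sigma$. The divisors are nef, so there are vertices $m\in P$ and $m'\in P'$ at which all these $\alpha_i$ are minimal. Lemma \ref{radial}(b) applies on each $\{\theta\}\times P'$ with the vertex $m'$. Lemma \ref{radial}(a) applies on each $P\times\{\theta'\}$ with the vertex $m$, where $h$ has the same type as $a'-a$. Hence both morphisms induce isomorphisms on $R\Gamma_c(P\times\Relint(P');-)$, and
\[
R\Gamma_c\big(P\times\Relint(P');\delta^*\cF^p_\cK\big)\simeq\Phi^p(A(a'-a))[-\dim P'].
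\]
By Lemma \ref{G}(a), $A(a'-a)\simeq\Gr^Fj_!\cK\otimes\cO(D_{P'}-D_P)$. This proves \eqref{all} on $Z$.

\emph{Step 3: A cellular description.} The remaining arguments are natural in $\cK\in\MHM(\bT)$, so they apply termwise to complexes. With the equations of Step 1, the variables $s_i$ with $f_i=1$ can be omitted, and then $f^s=\chi^s$ with $s\in M_\bC$. So now let $S$ be the ring of polynomial functions on $M_\bC$. The construction of Section \ref{sec2} gives global filtered $\cD_Z[s]$-modules $\cV^\theta_\star\subset j_*\cK[s]\chi^s$.

Enlarge $\sW$ so that it contains the $e_i$ and also serves $\bD\cK$. The arrangement of Step 1 then has bounded cells and is symmetric under $-1$. Squeezing $\alpha(\theta)$ between nearby rational vectors and using Propositions \ref{V} and \ref{walls}(a), we see that $\cV_\star^\theta=:\cV_\star^c$ depends only on the open cell $c$ containing $\theta$, and that
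\begin{equation}\label{incl}
\cV^c_!\subset\cV^{c'}_!\subset\cV^{c'}_*\subset\cV^c_*\qquad\text{if $c$ is a face of $c'$}.
\end{equation}
Put $G_\star(c)=\Gr^F\cV^c_\star/(s)$. Then $\cF^p_\cK$ is the complex of cellular sheaves $c\mapsto\Phi^p(G_!(c))$, with generization maps induced by \eqref{incl}.

\emph{Step 4: Independence of $Z$.} Let $\rho:Z'\to Z$ be a morphism of smooth projective toric compactifications. Mark objects on $Z'$ by a prime, and use a common arrangement. Compute the filtered direct image $\rho_+$ functorially by Spencer and \v Cech complexes. Each $F_k\rho_+$ involves only finitely many steps of the filtration. For mixed Hodge modules, $\rho_+$ is strict and $\rho_+j'_!=j_!$. Hence $\rho_+\cV'^{\,c}_!$ is strict, and its only cohomology is $\cV^c_!$, in degree $0$. This identification is given by restriction to $\bT$, so it takes the inclusions \eqref{incl} on $Z'$ to those on $Z$.

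Now pass to the quotients $j_!(\cK\otimes\cL_\theta)$ and to $\Gr^F$. The graded direct image takes the diagram $G'_!$ to a diagram of complexes whose only cohomology is the diagram $G_!$. The graded de Rham complex commutes with direct image through natural quasi-isomorphisms, so $Z$ and $Z'$ give isomorphic complexes $\cF^p_\cK$.

Any two projective toric compactifications are dominated by a smooth one. Together with Step 2 and the projection formula, this proves (b).

\emph{Step 5: Duality for the modules $\cV$.} Let
\[
\bD_S=R\cH om_{\cD_Z[s]}(-,\cD_Z[s])\otimes\omega_Z^{-1}[n]
\]
be filtered duality relative to $S$, normalized to be Saito's duality when $S=\bC$. On $\bT$, the module $\cK[s]\chi^s$ is $\cK\otimes S$ twisted by a filtered automorphism of $\cD_\bT[s]$. This gives a fixed isomorphism $\bD_S(\cK[s]\chi^s)\simeq(\bD\cK)[s]\chi^{-s}$. We claim that $\bD_S\cV_*^\theta(\cK)$ is strict and concentrated in degree $0$, and that this isomorphism extends to
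\begin{equation}\label{dualV}
\bD_S\cV^\theta_*(\cK)\simeq\cV_!^{-\theta}(\bD\cK)|_{s\mapsto-s}.
\end{equation}

Locally, choose a finite filtered free resolution of $\cV^\theta_*$. Let $R$ be the quotient of $S$ by the elements $(s_i-\theta_i)^m$, $1\le i\le n$. By Proposition \ref{V}(a), tensoring with $R$ gives a filtered $\cD_Z$-free resolution of $j_*(\cK\chi^s\otimes R)$. The coefficient of $\prod(s_i-\theta_i)^{m-1}$ identifies $R$ with its $\bC$-dual, up to a shift of the filtration. So $(\bD_S\cV^\theta_*)\otimes^L_SR$ is a Tate twist of $\bD j_*(\cK\chi^s\otimes R)$.

It is therefore strict, concentrated in degree $0$, and equal to the $!$-extension of its restriction to $\bT$. The Hodge filtration of a $!$-extension is determined by the filtered $\cD$-module on the open set. Hence this complex is $j_!(\bD\cK\,\chi^{-s}\otimes R)$. For fixed $k$ and large $m$, tensoring with $R$ does not change $F_k$ of a finite filtered free complex. The claim follows.

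The dual of the inclusion $\cV^{c'}_*\subset\cV_*^c$ is the identity on $\bT$. Under \eqref{dualV} it is therefore the inclusion $\cV_!^{-c}\subset\cV_!^{-c'}$. Write $G\mapsto G^\vee$ for the derived duality of graded $\Sym T_Z$-modules with $(\Gr^F\cN)^\vee=\Gr^F\bD\cN$. Take $\Gr^F$ in \eqref{dualV} and reduce modulo $s$, using flatness over $S$. We obtain an isomorphism of diagrams
\begin{equation}\label{dualG}
G_*(c)^\vee\simeq G_!^{\bD\cK}(-c).
\end{equation}

\emph{Step 6: Verdier duality.} The Verdier dual of a complex of cellular sheaves assigns to $c$ the dual of the compactly supported cellular cochain complex of the open star of $c$; see \cite{Cu}. This cochain complex computes the costalk at any point of $c$. Orient $M_\bR$. Summing the maps \eqref{incl} over the $n$-dimensional cells of the star gives a map of complexes, natural in $c$,
\[
\bigoplus_{c'\supset c}\Phi^p(G_!(c'))[-\dim c']\longrightarrow\Phi^p(G_*(c))[-n],
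\]
where $c'$ runs over the cells having $c$ as a face. It is a quasi-isomorphism by Lemma \ref{costalk} with $K=M_\bR$. Indeed, on $U_\sigma$ one can decrease all $\alpha_i$ with $u_i\in\sigma$ at once. Thus $\bD\cF^p_\cK$ is the diagram $c\mapsto\Phi^p(G_*(c))^*[n]$.

For coherent $G$ we have $\Phi^p(G)^*\simeq\Phi^{-p}(G^\vee)$. Both sides compute the same graded piece of $R\Hom_{\Sym T_Z}(G,\cO_Z[n])$, the first by Serre duality and the second by the Koszul resolution. If $G^\vee$ is computed with a fixed injective resolution, both sides have the form $\Hom(G,\mathcal I^\bullet)$, for bounded below complexes of injectives independent of $G$. The isomorphism then comes from a single homotopy equivalence, so it applies to diagrams. Together with \eqref{dualG}, this proves the first formula in (c). The second follows from $\bD\cK\simeq\cK(w)$.
\end{proof}

\begin{example}
For the constant module $\cK=\bQ^H_\bT$, the complex $\cF^0_\cK$ is the skyscraper sheaf $\bC_M$ on the lattice, placed in degree $n$. Since $\Gr^F_0\DR(j_!\cK)=\omega_X$, formula \eqref{all} says that $h^0(\omega_X(D_P))$ and $h^n(\omega_X(-D_P))$ count the interior lattice points and all lattice points of a full-dimensional $P$. For the Hodge module $\bQ^H$ supported at a point of $\bT$, the complex $\cF^0_\cK$ is the constant sheaf on $M_\bR$.
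\end{example}

\section{Sheaves on lattice polytopes}\label{sec5}

We now allow arbitrary coefficients along the boundary of $X=X_P$.

\begin{thm}[Reciprocity and purity in each degree]\label{main}
Let $P$ be a full-dimensional lattice polytope. There are triangulated functors $\cM\mapsto\cE^p_\pm(P,\cM)$, $p\in\bZ$, from $D^b\MHM(X_P)$ to constructible complexes on $P$, with the following properties.
\begin{enumerate}
\item[(a)] $H^q(P;\cE^p_\pm(P,\cM))\simeq H^q_p(\pm D_P;\cM)$ for all $p$ and $q$.
\item[(b)] The stalks are given by \eqref{stalks}. For fixed $\cM$, only finitely many of the complexes are nonzero.
\item[(c)] $\bD_P\cE^p_-(P,\cM)\simeq\cE^{-p}_+(P,\bD\cM)$. In particular, if $\cM$ is a pure Hodge module of weight $w$ over $\bQ$, then $\bD_P\cE^p_-(P,\cM)\simeq\cE^{w-p}_+(P,\cM)$.
\end{enumerate}
\end{thm}

\begin{proof}
We construct $\cE_-$, compute its stalks, cohomology and costalks, and then define $\cE_+$ by duality.

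\emph{Step 1: Construction.} Let $m_0,\dots,m_r$ be the vertices of $P$. The sections $\chi^{m_i}$ generate the ample bundle $\cO(D_P)$, so they define a finite map $\phi:X\to Z=\bP^r$. The functor $\phi_*$ is exact. Let $D_i=\{x_i=0\}$, and use the standard affine cover. We work in setting (B), with the module $\phi_*\cM$ and $Y=\phi(X)$.

Triangulate $P$ without new vertices. Barycentric coordinates give a continuous map $g:P\to\Omega$ with $\sum g_i(\theta)=1$ and $\sum g_i(\theta)m_i=\theta$. Define
\[
\cE^p_-(P,\cM):=g^{-1}\Phi^p(\cA\otimes\cO(-1)).
\]

Let $v$ be an order vector of $\phi(X)$. A small punctured disc lies in $\phi(O_Q)$ for a single face $Q$. There $x_i$ vanishes identically if $m_i\notin Q$. The other $x_i$ do not vanish, and they satisfy the monomial identities given by the affine relations among the $m_i\in Q$. Hence
\begin{equation}\label{affine}
v\circ g\text{ is a nonnegative rational affine function on $Q$, and is $\infty$ on $P\setminus Q$}.
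\end{equation}
So $\cE^p_-$ is locally constant on the cells of a finite rational subdivision of $P$, which is independent of $p$.

\emph{Step 2: Stalks.} Let $\theta\in\Relint(Q)$ be rational, and put $\alpha=g(\theta)$ and $I=\supp\alpha$. Then $Q$ is the smallest face containing the $m_i$ with $i\in I$, so $\phi^{-1}(Z_I)=U_Q$. Let $\cL$ be $\cO(-1)|_{Z_I}$ with the connection for which the multivalued section $\prod x_i^{-\alpha_i}$ is flat. In the generator $x_l^{-1}$ this connection is $d+\sum\alpha_i\,d\log(x_i/x_l)$. Thus $\phi^*\cL\simeq\cL_\theta$, and Lemma \ref{G}(c) gives
\begin{equation}\label{twist}
G_{I,\star}(\alpha)\otimes\cO(-1)\simeq\Gr^Fj_{I\star}\phi_*(\cM|_{U_Q}\otimes\cL_\theta).
\end{equation}
Take $\star={!}$ and use \eqref{shriek} and \eqref{saito}. This gives the second formula in \eqref{stalks}. There are finitely many cells, so $\cE^p_-$ is constructible and vanishes for almost all $p$.

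\emph{Step 3: Global cohomology.} Since $0\le g$, there is a morphism $\cA_0\to\cA_g$ from the constant sheaf given by $A(0)=\Gr^F\phi_*\cM$. Let $O\subset\{x_i\ne0\}$. Each $v\in\sW_O$ satisfies $v(g(m_i))=v_i=0$, so this morphism is an isomorphism at the vertex $m_i$. By \eqref{affine}, Lemma \ref{radial}(a) applies at $m_i$. Hence
\[
R\Gamma(P;\cE^p_-(P,\cM))\simeq\Phi^p(\Gr^F\phi_*\cM\otimes\cO(-1)),
\]
and the right side computes $H^*_p(-D_P;\cM)$.

\emph{Step 4: Costalks.} We claim that, for rational $\theta\in\Relint(Q)$,
\begin{equation}\label{cost}
H^q\big(i_\theta^!\cE^p_-(P,\cM)\big)\simeq\Gr_F^pH^{q-\dim Q}(O_Q;j_Q^!\cM\otimes\cL_\theta).
\end{equation}

First let $\cM=j_{Q'*}\cK$, for a face $Q'$ and $\cK\in D^b\MHM(O_{Q'})$. The embedding $j_{Q'}$ is affine, so $j_{Q'*}$ is computed termwise. By Step 2, $\cE^p_-$ is supported on $Q'$. We may take $Y=\phi(O_{Q'})$ in Proposition \ref{walls}. Then every $v\circ g$ is finite and affine on $K=Q'$.

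Let $\theta\in Q'$ and $O\subset\{x_i\ne0\}$. If $m_i\notin Q'$, all the modules vanish over $O$. If $m_i\in Q'$, each active $v$ satisfies $v(g(m_i))=0<v(g(\theta))$, so Lemma \ref{costalk} applies. The costalk is therefore zero unless $Q'=Q$. If $Q'=Q$, it is $\Phi^p(G(g(\theta))\otimes\cO(-1))[-\dim Q]$. By \eqref{twist} with $\star=*$, this proves \eqref{cost} for such $\cM$.

A complex with $j_Q^!\cM=0$ is an iterated extension of the complexes $j_{Q'*}j_{Q'}^!\cM$ with $Q'\ne Q$, so the associated costalk at $\theta$ vanishes. For general $\cM$, let $k:\overline{O_Q}\hookrightarrow X$. The cones of the two maps
\[
\cM\longleftarrow k_*k^!\cM\longrightarrow j_{Q*}j_Q^!\cM
\]
are killed by $j_Q^!$. This proves \eqref{cost} in general.

\emph{Step 5: Duality.} Put $\cE^p_+(P,\cM):=\bD_P\cE_-^{-p}(P,\bD\cM)$. Then (c) follows from biduality and from $\bD\cM\simeq\cM(w)$ in the pure case. Since $P$ is compact, Step 3 and \eqref{saito} give (a) for $\cE_+$. Finally, by \eqref{cost}, the space $\cH^q\cE^p_+(P,\cM)_\theta$ is dual to
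\[
\Gr_F^{-p}H^{-q-\dim Q}(O_Q;\bD j_Q^*\cM\otimes\cL_\theta).
\]
Poincar\'e--Verdier duality on $O_Q$ turns this into the first formula in \eqref{stalks}.
\end{proof}

\begin{rem}
Let $\cM$ be a single mixed Hodge module. The sets $U_Q$ are affine, so by Artin vanishing $\cE^p_-$ has no cohomology sheaves in negative degrees. Theorem \ref{main}(a) then gives $H^q_p(-D_P;\cM)=0$ for $q<0$. This is the Kodaira--Saito vanishing theorem on $X_P$.
\end{rem}

\begin{example}[Numerical weights do not suffice]\label{curve}
Let $P=[0,1]$. Let $\psi:C\to\bP^1$ be a map of degree $4$ from a smooth projective curve of genus $3$, unramified over $0$ and $\infty$. Put $\cM=\psi_*\bQ^H_C$ and $L=\psi^*\cO(1)$.

The dimensions of the stalks of all the complexes $\cE^p_\pm$ are independent of $\psi$. This is clear at the endpoints. For $0<\theta<1$, only $H^1_c(\bC^*;\cM\otimes\cL_\theta^{\pm1})$ is nonzero, and its Hodge pieces $H^1(C;L^{-1})$ and $H^0(C;\omega_C\otimes L)$ both have dimension $6$.

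Theorem \ref{main} thus presents $H^0_0(D_P;\cM)=H^0(C;L)$ as the kernel of a cellular coboundary map $\bC^4\oplus\bC^4\to\bC^6$. This kernel has dimension $3$ if $L=\omega_C$, and dimension $2$ for general $L$. Both cases occur. So the maps in the sheaf carry information which its stalks do not.
\end{example}

\section{Applications to weighted lattice point counting}\label{sec6}

We determine when the complexes of Theorem \ref{main} reduce to finite sets of weighted points. The following lemma is in the spirit of \cite{GL}.

\begin{lem}\label{lisse}
Let $\cK$ be a complex of mixed Hodge modules on a torus $T$. Let $\Sigma(\cK)$ be the set of rank one local systems $\cL$ of finite order with $H^*_c(T;\cK\otimes\cL)\ne0$. If $\Sigma(\cK)$ is empty, then $\cK=0$. The set $\Sigma(\cK)$ is finite if and only if $\cK$ has locally constant cohomology sheaves.
\end{lem}

\begin{proof}
Suppose that the cohomology sheaves are locally constant. Since $\pi_1(T)$ is abelian, they are iterated extensions of rank one local systems. Only the inverses of these can lie in $\Sigma(\cK)$. We prove the other two assertions by induction on $\dim T$.

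Let $T=\bC^*$. For all but finitely many $\cL$, the twist of each perverse cohomology sheaf of $\cK$ has compactly supported cohomology only in degree $0$. Its dimension is the Euler characteristic, which is the total dimension of the vanishing cycles at points of $\bC^*$. So $\cK$ is locally constant if $\Sigma(\cK)$ is finite. If moreover $\cK\ne0$, its monodromy eigenvalues are roots of unity, and their inverses give elements of $\Sigma(\cK)$.

Let $\dim T>1$, and let $\pi:T=T'\times\bC^*\to T'$ be a coordinate projection. Suppose that $\Sigma(\cK)$ is empty (resp.\ finite). Then $\Sigma(\pi_!(\cK\otimes\cL))$ is empty for all (resp.\ almost all) $\cL$ of finite order on $\bC^*$. By induction these direct images vanish. By base change and the case of $\bC^*$, the restriction of $\cK$ to every fiber of $\pi$ is zero (resp.\ locally constant). A sheaf which is locally constant on the fibers of every coordinate projection is locally constant, by \cite[Proposition 2.7.8]{KS}.
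\end{proof}

\begin{thm}[Weighted lattice point counting in each degree]\label{count}
For $\cM\in D^b\MHM(X_P)$, the following are equivalent:
\begin{enumerate}
\item[(i)] the cohomology sheaves of $\cM$ are locally constant on each orbit;
\item[(ii)] $\cE^p_+(\ell P,\cM)$ has finite support for all $p$ and all $\ell\ge1$.
\end{enumerate}
If these hold, then for all $p,q$ and all $\ell\ge1$,
\begin{align}
H^q_p(\ell D_P;\cM)&\simeq\bigoplus_{Q\preceq P}\ \bigoplus_{\theta\in\Relint(\ell Q)\cap M_\bQ}\Gr^p_FH_c^{q+\dim Q}(O_Q;j_Q^*\cM\otimes\cL_\theta^{-1}),\label{plus}\\
H^q_p(-\ell D_P;\cM)&\simeq\bigoplus_{Q\preceq P}\ \bigoplus_{\theta\in\Relint(\ell Q)\cap M_\bQ}\Gr^p_FH_c^{q}(U_Q;\cM\otimes\cL_\theta).\label{minus}
\end{align}
Only finitely many classes of $\theta$ modulo $M$ contribute, and both dimensions are polynomials in $\ell\ge1$. If the cohomology sheaves are constant on each orbit, only $\theta\in M$ contribute.
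\end{thm}

\begin{proof}
Let $M_Q$ be the lattice of vectors of $M$ parallel to $Q$. It is the character lattice of $O_Q$. For $\theta\in\ell Q$, the class of $\theta$ modulo $M$ lies in $(M_Q)_\bQ/M_Q$. This group parametrizes the rank one local systems of finite order on $O_Q$, and it injects into the corresponding group for each $Q'\succeq Q$.

Assume (i). Apply Lemma \ref{lisse} to each orbit in $U_Q$. It shows that the stalks \eqref{stalks} vanish outside finitely many classes modulo $M$. In the constant case, its proof shows that they vanish outside $M$. A cell of positive dimension contains infinitely many rational points, so both complexes $\cE^p_\pm(\ell P,\cM)$ have finite support. This gives (ii), and Theorem \ref{main}(a) gives \eqref{plus} and \eqref{minus}.

The two dimensions are thus fixed linear combinations of numbers $|\Relint(\ell Q)\cap(\eta+M)|$ with $\eta\in M_\bQ$. Decompose $\Relint(Q)$ into open lattice simplices. For a simplex of dimension $k$, tile the cone over it by half-open parallelepipeds. Its contribution is then a finite sum of terms $\binom{\ell-h+k}{k}$ with $1\le h\le k+1$. Each of these is a polynomial for $\ell\ge1$.

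Conversely, assume (ii), and take $\ell=n+1$. The set $\Relint(\ell Q)$ contains a half-open parallelepiped spanned by the edges of a lattice simplex of dimension $\dim Q$. Hence it meets every class in $(M_Q)_\bQ/M_Q$. By Theorem \ref{main}(b), the set $\Sigma(j_Q^*\cM)$ is finite. Lemma \ref{lisse} gives (i).
\end{proof}

Polynomiality for all $\ell\ge1$ can fail without (i). In Example \ref{curve} with $L=\omega_C$, the dimensions of $H^1_0(\ell D_P;\cM)$ are $1,0,0,\dots$.

\begin{example}[Euler characteristics]
Let the cohomology sheaves of $\cM$ be constant on the orbits. The Hodge polynomial of $H^*_c(O_Q;j_Q^*\cM)$ is $f_Q(y)(-1-y)^{\dim Q}$. So the Euler characteristic of \eqref{plus} is \eqref{old1}. The Hodge polynomial of $H^*_c(U_Q;\cM)$ is the sum of these terms over all $Q'\succeq Q$. So \eqref{minus} gives the first equality in \eqref{old2}. The second equality, and with it the purity formula of \cite{MS1}, is the Euler characteristic of Theorem \ref{main}(c).
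\end{example}

\begin{example}[Intersection cohomology]
Let $\cM=IC^H_{X_P}[-n]$. The chart $U_Q$ is a product with factor $O_Q$, so $j_Q^*\cM$ is pulled back from a point. By \cite{Sa3}, the stalk is $\bigoplus_i\bQ(-i)^{g_{Q,i}}[-2i]$. Here $\widetilde g_Q(t)=\sum_i g_{Q,i}t^i$ is Stanley's $g$-polynomial of the face dual to $Q$. Formula \eqref{plus} gives
\[
\sum_{p,q}\dim H^q_p(\ell D_P;\cM)\,u^pt^q=\sum_{Q\preceq P}\widetilde g_Q(ut^2)\,(1+ut)^{\dim Q}\,|\Relint(\ell Q)\cap M|.
\]
This is the global counterpart of the local formula of \cite{KV}. At $u=-y$ and $t=-1$ it becomes the weighted Ehrhart polynomial of \cite{BGM,MS1}.
\end{example}

\end{document}
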